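\documentclass[12pt,a4paper]{amsart}

\usepackage[centering]{geometry}
\usepackage{amssymb}
\usepackage{parskip}

\title[A Short Proof of Pfeiffer's Theorem.]{A Short Proof of Pfeiffer's Theorem on Solomon's Descent Algebra.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[subsection]{Example}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Size}[1]{\left|#1\right|}
\newcommand{\Span}[1]{\langle#1\rangle}
\newcommand{\lact}{\mathbin{\triangleright}}
\newcommand{\ract}{\mathbin{\triangleleft}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{-}

\numberwithin{equation}{section}

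\begin{document}

\begin{abstract}
  Pfeiffer's quiver presentation for the descent algebra $\Sigma(W)$ of a
  finite Coxeter group $W$ rests on a surjective anti-homomorphism from his
  algebra of streets onto $\Sigma(W)$.  We give a short proof of this theorem.
  Both algebras act on the vector space spanned by the faces of the reflection
  arrangement, the two actions commute, and the anti-homomorphism is found by
  applying them to the sum of all faces.  No product formula for streets and
  no prior knowledge of the idempotents of $\Sigma(W)$ is needed.  As a
  by-product, the algebra of streets is a path algebra, as Pfeiffer
  conjectured.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}

Solomon~\cite{Solomon} attached to each finite Coxeter system $(W,S)$ a
subalgebra $\Sigma(W)$ of the group algebra $\Q W$, the descent algebra.
Pfeiffer~\cite{Pfeiffer} obtains quiver presentations of $\Sigma(W)$ from the
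following construction.  The paths in the Hasse diagram of the power set of
$S$ are called alleys.  Certain sums of conjugate alleys, called streets, span
a subalgebra $\Xi$ of the path algebra.  His main
theorem~\cite[Theorem~9.5]{Pfeiffer} says that an iterated difference operator
$\Delta$ induces an anti-homomorphism from $\Xi$ onto $\Sigma(W)$ which
matches up complete sets of primitive orthogonal idempotents.  In this article
we prove that theorem, for all $W$, from the basic properties of the
reflection arrangement.

Pfeiffer's proof works inside $W$.  It uses the factorization of conjugating
elements into longest coset representatives, a double coset formula for the
product of two streets, a matrix representation of $\Xi$, and the
multiplication rules of Bergeron, Bergeron, Howlett and Taylor~\cite{BBHT}.
These rules are then extended to all alleys by an induction which depends on
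an analysis of double coset transversals.  The later work of Bishop and
Pfeiffer~\cite{BishopPfeiffer} and of Bishop~\cite{Bishop} on types $A$ and
$B$ quotes the theorem, and we know of no second proof.

There is also a geometric approach to $\Sigma(W)$, which starts from
Bidigare's description~\cite{Bidigare} of $\Sigma(W)$ in terms of the monoid
of faces.  The closest result here is due to Saliola~\cite{SaliolaQuiver}.  He
maps the path algebra of the intersection lattice $W$-equivariantly onto the
face algebra, using orientations of the flats and a recursively constructed
system of idempotents.  His result does not involve $\Xi$ or $\Delta$.  We
borrow several ideas from this approach.  The module $M$ below is that of
Brown and Diaconis~\cite[Section~5]{BrownDiaconis}, see
also~\cite{SaliolaFace}, and our Proposition~\ref{pro:commute} is a termwise
form of their observation that the boundary map of $M$ is a module
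homomorphism.  Half-flats, and their use as arrows between flats, come from
Aguiar and Mahajan~\cite{AguiarMahajan}, who also treat the idempotents of
$\Sigma(W)$ by means of faces.  The short argument for surjectivity is
Pfeiffer's own~\cite[Section~7]{Pfeiffer}.  What we add is the identification
of $\Xi$ and $\Delta$ in this setting, and the observation that one vector of
$M$ then suffices to prove the theorem.

The proof has three steps.  First, $\Sigma(W)$ acts on the space $M$ spanned
by the faces, and the basis of $\Sigma(W)$ used in the theorem sends the sum
$u$ of all faces to the $W$-orbit sums.  Second, the path algebra $R$ of the
quiver of half-flats acts on $M$, and this action commutes with the first.
Third, $\Xi$ is a subalgebra of $R$, and $\Delta$ is the action of $\Xi$
on~$u$.  Multiplicativity is then a one-line computation.  The results
of~\cite{Pfeiffer} and~\cite{BBHT} are not used.

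Section~\ref{sec:descents} contains the definitions needed to state the
theorem.  The three steps are carried out in Sections~\ref{sec:faces},
\ref{sec:half-flats} and~\ref{sec:flags}, and Section~\ref{sec:main} combines
them into Theorem~\ref{thm:main}.  In Section~\ref{sec:path}, on which nothing
else depends, we deduce that $\Xi$ is a path algebra.  Numbered references
to~\cite{Pfeiffer} follow the arXiv version.

\section{Descents, Alleys and Streets.} \label{sec:descents}

This section fixes notation, which agrees with that of~\cite{Pfeiffer}.  Let
$(W,S)$ be a finite Coxeter system with length function $\ell$.  For
$J\subseteq S$, let $W_J$ be the subgroup generated by $J$ and let $w_J$ be
its longest element.  We write $s^x=x^{-1}sx$ and put
\begin{align*}
  X_J=\{x\in W:\ell(sx)>\ell(x)\text{ for all }s\in J\},\qquad
  X_J^\sharp=\{x\in X_J:J^x\subseteq S\}.
\end{align*}
The set $X_J$ is a transversal of the cosets $W_Jw$.  By~\cite{Solomon}, the
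sums $x_J=\sum_{x\in X_J}x^{-1}$ form a basis of a subalgebra $\Sigma(W)$ of
$\Q W$.  The triangular system of equations
\begin{align} \label{eq:e}
  x_K=\sum_{L\subseteq K}m_{KL}\,e_L,\qquad
  m_{KL}=\bigl|X_K\cap X_L^\sharp\bigr|,
\end{align}
has nonzero diagonal coefficients, since $1\in X_K^\sharp$.  It therefore
defines a second basis $\{e_L:L\subseteq S\}$ of $\Sigma(W)$.

An \emph{alley} $a=(L;s_1,\dots,s_l)$ consists of a set $L\subseteq S$, its
\emph{source}, and $l\geq0$ distinct elements of $L$.  We view it as the path
\begin{align*}
  L,\quad L\setminus\{s_1\},\quad\dots,\quad L\setminus\{s_1,\dots,s_l\}
\end{align*}
of length $l$ in the Hasse diagram of the power set of $S$.  Let
$A=\bigoplus_l A_l$ be the path algebra of this diagram over $\Q$, graded by
length.  In every path algebra we write $\circ$ for the product and compose
paths from left to right.

For $x\in X_L^\sharp$, let $a^x=(L^x;s_1^x,\dots,s_l^x)$.  If $s\in S\setminus
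L$, then $d=w_Lw_{L\cup\{s\}}$ lies in $X_L^\sharp$, and we put $a.s=a^d$.  A
\emph{street} is a class of the equivalence relation generated by the
\emph{moves} $a\mapsto a.s$.  We identify a street with the sum of its alleys,
and denote by $\Xi\subseteq A$ the span of all streets.  The set of streets of
length $0$ is denoted by $\Lambda$, and $e_\lambda=\sum_{L\in\lambda}e_L$ for
$\lambda\in\Lambda$.  It will be seen in Section~\ref{sec:flags} that moves
can be undone, so that streets are the $S^*$-orbits of~\cite{Pfeiffer}, and
that $\Lambda$ is the set of \emph{shapes}, the $W$-conjugacy classes of
subsets of $S$.

For $l>0$, put
\begin{align} \label{eq:delta}
  \sigma(a)=(L\setminus\{s_1\};s_2,\dots,s_l),\qquad
  \delta(a)=\sigma(a)-\sigma(a).s_1.
\end{align}
Extend $\delta$ linearly, and let $\Delta\colon A\to A_0$ be the linear map
which is $\delta^l$ on $A_l$.  Finally, for $c\in A$, let $f_c\in\Sigma(W)$ be
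the image of $\Delta(c)$ under the linear isomorphism $A_0\to\Sigma(W)$,
$L\mapsto e_L$.

\section{Faces.} \label{sec:faces}

In this section we let $\Sigma(W)$ act on the faces of the reflection
arrangement and explain the coefficients in equation~(\ref{eq:e}).

Realize $W$ as a reflection group on a Euclidean space $V$, with fundamental
chamber $C$.  By a \emph{hyperplane} we mean a reflecting hyperplane, and by a
\emph{flat} an intersection of hyperplanes (possibly $V$).  Each point of $V$
has a sign $+$, $0$ or $-$ on each hyperplane, where $+$ denotes the side of
$C$.  The \emph{faces} are the classes of points with the same signs.  They
form a monoid $\FF$, in which $FG$ has the sign of $F$ wherever this is
nonzero, and the sign of $G$ elsewhere.  The linear span $\Span{F}$ of a face
is a flat, its \emph{support}.  We write $F\leq G$ if $F$ lies in the closure
of $G$, or equivalently if $FG=G$.  The following facts are standard; see
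\cite[Chapters~1 and~2]{AbramenkoBrown} and \cite[Chapter~1]{Humphreys}.

\begin{itemize}
\item[(F1)] The support of $FG$ is the smallest flat containing $F$ and $G$.
  If $G\subseteq\Span{F}$ then $FG=F$.  We have $F\leq FG$, and $G\leq G'$
  implies $FG\leq FG'$.
\item[(F2)] The group $W$ acts on $\FF$ by automorphisms $F\mapsto w(F)$, and
  simply transitively on the chambers.  The faces $F\leq C$ are indexed by the
  subsets $J\subseteq S$.  The face $C_J$ has stabilizer $W_J$, and its
  support is the fixed space $V_J$ of $W_J$, which has codimension $\Size{J}$
  and determines $J$.  We have $C_K\leq C_J$ if and only if $J\subseteq K$.
  Each face is in the orbit of exactly one $C_J$, and $J$ is called its
  \emph{type}.
\item[(F3)] We have $x\in X_J$ if and only if no hyperplane containing $V_J$
  separates $C$ from $x(C)$, that is, if and only if $C_J\,x(C)=C$.  The
  hyperplanes separating $C$ from $w_J(C)$ are those which contain $V_J$.
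\item[(F4)] The faces with support $X$ are the chambers of the arrangement
  induced on $X$.  Hence any two of them are joined by a sequence of faces
  with support $X$ in which neighbours have a common face of codimension $1$
  in $X$.
\end{itemize}

By (F2), a face of type $J$ has exactly one face of type $K$ below it for each
$K\supseteq J$, and no others.

Let $\hat x_J$ be the sum of the faces of type $J$ in the monoid algebra
$\Q\FF$.  By linearity we get a bijection $y\mapsto\hat y$ from $\Sigma(W)$ to
the subalgebra of $W$-invariants of $\Q\FF$.  The next result is
Bidigare's~\cite{Bidigare}, and the proof is Brown's~\cite{Brown}.

\begin{Proposition} \label{pro:bidigare}
  $\hat y\hat z=\widehat{zy}$ for all $y,z\in\Sigma(W)$.
\end{Proposition}

\begin{proof}
  The faces of type $J$ are the $x^{-1}(C_J)$ with $x\in X_J$, and
  $x^{-1}(C_J)\,C=x^{-1}(C)$ by (F3).  Hence $\hat yC=y(C)$ for all
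  $y\in\Sigma(W)$.  Write $\hat y\hat z=\hat v$.  As $\hat y$ is invariant,
  $v(C)=\hat y\,z(C)=z(\hat yC)=(zy)(C)$, and so $v=zy$.
\end{proof}

Conjugation of subsets of $S$ corresponds to multiplication of faces, as
follows.

\begin{Lemma} \label{la:sharp}
  Let $L\subseteq S$.  The equation $GC=x(C)$ defines a bijection $G\mapsto x$
  from the set of faces with support $V_L$ to $X_L^\sharp$.  Moreover,
  $GC_J=x(C_{J^x})$ for all $J\subseteq L$.
\end{Lemma}

\begin{proof}
  Let $\Span{G}=V_L$ and $GC=x(C)$.  Then $C_L\,x(C)=C_LGC=C_LC=C$, so $x\in
  X_L$.  For $J\subseteq L$, the face $GC_J\leq x(C)$ has support $V_J$.  Thus
  $x^{-1}(GC_J)$ is a face of $C$ with support $x^{-1}(V_J)$.  For $J=\{s\}$
  this says that the hyperplane of $s^x$ is a wall of $C$, so $s^x\in S$.
  Hence $x\in X_L^\sharp$, and $x^{-1}(V_J)=V_{J^x}$ gives
  $x^{-1}(GC_J)=C_{J^x}$.  In particular $G=GC_L=x(C_{L^x})$ is determined by
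  $x$.  Conversely, for any $x\in X_L^\sharp$, the face $G=x(C_{L^x})\leq
  x(C)$ has support $V_L$, and $GC=GC_L\,x(C)=G\,x(C)=x(C)$.
\end{proof}

Let $M$ be a vector space over $\Q$ with basis $\FF$, and define
\begin{align}
  F\lact G=
  \begin{cases}
    FG,&\text{if }F\subseteq\Span{G},\\
    0,&\text{otherwise.}
  \end{cases}
\end{align}
In the first case $\Span{FG}=\Span{G}$.  So both $F\lact(F'\lact G)$ and
$(FF')\lact G$ equal $FF'G$ if $F,F'\subseteq\Span{G}$, and vanish otherwise.
Thus $M$ is a left $\Q\FF$-module.  Let $q_L\in M$ be the sum of the faces of
type $L$, and let $u\in M$ be the sum of all faces.

\begin{Proposition} \label{pro:u}
  $\hat e_L\lact u=q_L$ for all $L\subseteq S$.  In particular, the map
  $y\mapsto\hat y\lact u$ is injective on $\Sigma(W)$.
\end{Proposition}

\begin{proof}
  By equation~(\ref{eq:e}) it suffices to show that $\hat x_K\lact
  u=\sum_{L\subseteq K}m_{KL}\,q_L$.  The left side is $W$-invariant, so we
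  only need its coefficient at each $C_L$.  This is the number of pairs
  $(F,G)$ with $F$ of type $K$ and $F\lact G=C_L$.  For such a pair,
  $\Span{G}=V_L$ and $F\leq C_L$, whence $L\subseteq K$ and $F=C_K$.  So let
  $L\subseteq K$, and let a face $G$ with support $V_L$ correspond to $x\in
  X_L^\sharp$.  Then $C_KG$ also has support $V_L$.  By the injectivity in
  Lemma~\ref{la:sharp}, $C_KG=C_L$ if and only if $C_KGC=C$.  By (F3) this
  means $x\in X_K$.  Hence there are $m_{KL}$ pairs.
\end{proof}

\section{Half-Flats.} \label{sec:half-flats}

In this section we define difference operators on $M$ which commute with the
action of $\Q\FF$.

If $X\subset Y$ are flats with $\dim Y=\dim X+1$, then $Y\setminus X$ has two
connected components $h$ and $\bar h$.  We call them \emph{half-flats} and
regard both as arrows from $X$ to $Y$.  This defines a quiver whose vertices
are the flats.  Its paths are called \emph{routes}, and its path algebra is
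denoted by $R$.

Let $G$ be a face with support $X$.  A hyperplane containing $X$ either
contains $Y$ or meets $Y$ in $X$.  So it has a constant sign on $h$, and the
negative of that sign on $\bar h$.  Therefore the face
\begin{align}
  Gh:=GE,\qquad\text{where $E$ is any face contained in $h$},
\end{align}
does not depend on $E$.  It has support $Y$, lies in $h$, and covers $G$ in
the order $\leq$.  Conversely, a face $G'$ which covers $G$ lies in exactly
one half-flat $h$ from $X$ to $\Span{G'}$, and then $G'=GG'=Gh$.  Thus
$h\mapsto Gh$ is a bijection from the arrows leaving $\Span{G}$ to the faces
covering $G$.  By associativity,
\begin{align} \label{eq:assoc}
  F(Gh)=(FG)h\qquad\text{for all faces }F\subseteq X.
\end{align}

We make $M$ into a representation of the quiver, that is, into a right
$R$-module.  For a flat $X$, an arrow $h$ leaving $X$, and a face $G$, put
\begin{align}
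  G\ract X=G,\qquad G\ract h=Gh-G\bar h\qquad\text{if }\Span{G}=X,
\end{align}
and put $G\ract X=G\ract h=0$ otherwise.

\begin{Proposition} \label{pro:commute}
  $(F\lact m)\ract r=F\lact(m\ract r)$ for all $F\in\FF$, $m\in M$, $r\in R$.
\end{Proposition}

\begin{proof}
  The action of $F$ preserves the span of the faces with any given support.
  So we may assume that $r=h$ is an arrow from $X$ to $Y$ and that $m=G$ is a
  face with support $X$.  If $F\subseteq X$, the claim follows from
  equation~(\ref{eq:assoc}).  Otherwise the left side is $0$, and the right
  side is $F\lact Gh-F\lact G\bar h$.  If $F\not\subseteq Y$, both terms
  vanish.  If $F\subseteq Y$, then $FG$ already has support $Y$, so both terms
  equal $FG$ by (F1).
\end{proof}

\section{Flags.} \label{sec:flags}

In this section we embed $A$ and $R$ in one algebra, and identify $\Xi$ and
$\Delta$ there.

A \emph{flag} is a sequence $(G_0,\dots,G_l)$ of faces in which each $G_i$
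covers $G_{i-1}$.  Let $P$ be the path algebra of the Hasse diagram of $\FF$.
It has the flags as a basis, and we identify the span of the flags of length
$0$ with $M$.  A flag has two invariants.

Its \emph{type} is the alley formed by the types of $G_0,\dots,G_l$.  For each
alley $a$ there is exactly one flag $\gamma_a$ of type $a$ which consists of
faces of $C$.  By (F2), the flags of type $a$ form the $W$-orbit of
$\gamma_a$.

Its \emph{route} is the path $p$ from $\Span{G_0}$ along the arrows
$h_1,\dots,h_l$ with $G_i=G_{i-1}h_i$.  By Section~\ref{sec:half-flats}, for
each route $p$ and each face $G$ whose support is the source of $p$, there is
exactly one flag with first face $G$ and route $p$.  We denote it by $(G;p)$.
Equation~(\ref{eq:assoc}) shows that
\begin{align} \label{eq:parallel}
  (G_0;p)=(G_0,\dots,G_l)\quad\text{implies}\quad(G;p)=(GG_0,\dots,GG_l).
\end{align}

We identify each alley with the sum of the flags of that type, and each route
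with the sum of the flags with that route.  This makes $A$ and $R$ into
subalgebras of $P$.  Indeed, a flag has type $a\circ a'$ if and only if it is
the product of a flag of type $a$ and a flag of type $a'$, and the factors are
then unique.  The same holds for routes.  Note that $L\in A_0$ is now
identified with $q_L\in M$.  So Proposition~\ref{pro:u} reads
\begin{align} \label{eq:f}
  \Delta(c)=\hat f_c\lact u\qquad\text{for all }c\in A.
\end{align}

Moves of alleys lift to flags.  Let $\beta=(G;p)$ be a flag, where $G$ has
type $J$, and let $s\in S\setminus J$.  Let $E\leq G$ be the face of type
$J\cup\{s\}$, and write $G=Eh$.  Then $E\bar h$ is the other face with support
$\Span{G}$ which covers $E$, and we put
\begin{align}
  \beta.s=(E\bar h;p).
\end{align}

\begin{Lemma} \label{la:move}
  Let $b$ be an alley with source $J$ and let $s\in S\setminus J$.  Then
  $\beta\mapsto\beta.s$ is a bijection from the flags of type $b$ to the flags
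  of type $b.s$.
\end{Lemma}

\begin{proof}
  Let $L=J\cup\{s\}$ and $d=w_Jw_L$.  The map is injective, because $E$ can be
  recovered as the face of type $L$ below $E\bar h$.  It also commutes with
  $W$.  So it suffices to show that $\gamma_b.s$ has type $b^d$.

  Here $E=C_L$ and $Eh=C_J$.  The face $G'=E\bar h$ arises from $C_J$ by
  reversing the signs on the hyperplanes which contain $V_L$ but not $V_J$.
  So exactly these hyperplanes separate $C$ from $G'C$.  The same is true for
  $d(C)$: by (F3), the chamber $w_J(C)$ is separated from $C$ by the
  hyperplanes containing $V_J$, and from $w_Jw_L(C)$ by those containing
  $w_J(V_L)=V_L$.  Hence $G'C=d(C)$.  By Lemma~\ref{la:sharp}, $d\in
  X_J^\sharp$ and $G'C_K=d(C_{K^d})$ for all $K\subseteq J$.  Now
  equation~(\ref{eq:parallel}) gives $\gamma_b.s=d(\gamma_{b^d})$.
\end{proof}

\begin{Proposition} \label{pro:streets}
  In the algebra $P$, we have
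  \begin{enumerate}
  \item $\Xi=A\cap R$;
  \item $\Delta(\xi)=u\ract\xi$ for all $\xi\in\Xi$.
  \end{enumerate}
\end{Proposition}

\begin{proof}
  (i) An element $c\in A$ lies in $\Xi$ if and only if its coefficients are
  unchanged by the moves $b\mapsto b.s$ of alleys.  By Lemma~\ref{la:move},
  this holds if and only if its coefficients in $P$ are unchanged by the moves
  $\beta\mapsto\beta.s$ of flags.  These moves keep the route and replace the
  first face by any of its neighbours with the same support.  By (F4), they
  connect all flags with a given route.  So the condition says that $c\in R$.

  (ii) Define a linear map $D\colon P\to M$ by $D(G;p)=G\ract p$.  Summing
  over $G$, we see that $D(r)=u\ract r$ for all $r\in R$.  It remains to show
  that $D=\Delta$ on $A$.  This is clear on $A_0$.  Let $a=(L;s,\dots)$ be an
  alley of positive length.  As $(G;h\circ p)$ runs through the flags of type
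  $a$, the shortened flag $\beta=(Gh;p)$ runs once through the flags of type
  $\sigma(a)$.  Moreover $(G\bar h;p)=\beta.s$, and therefore
  \begin{align*}
    D(G;h\circ p)=(Gh-G\bar h)\ract p=D(\beta)-D(\beta.s).
  \end{align*}
  Summing, and using Lemma~\ref{la:move}, we get
  $D(a)=D(\sigma(a))-D(\sigma(a).s)=D(\delta(a))$.  The claim follows by
  induction on the length.
\end{proof}

This also justifies the two remarks on streets in Section~\ref{sec:descents}.
A move is undone by crossing $E$ again.  And if $K=J^w$, then $C_J$ and
$w(C_K)$ have the same support, so $J$ and $K$ lie in the same street by the
proof of (i).

\begin{Example}
  Let $W$ be of type $A_2$, with $S=\{1,2\}$.  The half-flats leaving the
  origin are six rays, whose types alternate between $\{1\}$ and $\{2\}$.  The
  alley $\alpha=(S;1)$ is a street by itself.  As an element of $R$ it is the
  sum of the three rays of type $\{2\}$.  The opposite rays have type $\{1\}$,
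  so $u\ract\alpha=q_{\{2\}}-q_{\{1\}}$.  Thus
  $f_\alpha=e_{\{2\}}-e_{\{1\}}$, in agreement with
  equation~(\ref{eq:delta}).
\end{Example}

\section{The Descent Algebra as a Quotient.} \label{sec:main}

We can now prove Pfeiffer's theorem.

\begin{Theorem}[Pfeiffer] \label{thm:main}
  The span $\Xi$ of the streets is a subalgebra of $A$, and the map
  $\xi\mapsto f_\xi$ induced by $\Delta$ is a surjective anti-homomorphism of
  algebras from $\Xi$ to $\Sigma(W)$.  The shapes $\lambda\in\Lambda$ form a
  complete set of primitive orthogonal idempotents of $\Xi$.  They are mapped
  bijectively to the elements $e_\lambda$, which form a complete set of
  primitive orthogonal idempotents of $\Sigma(W)$.
\end{Theorem}

\begin{proof}
  By Proposition~\ref{pro:streets}(i), $\Xi$ is an intersection of two
  subalgebras of $P$.  By Proposition~\ref{pro:streets}(ii) and
  equation~(\ref{eq:f}), we have $u\ract\xi=\hat f_\xi\lact u$ for all
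  $\xi\in\Xi$.  So, for $\xi,\eta\in\Xi$, Proposition~\ref{pro:commute} gives
  \begin{align*}
    \hat f_{\xi\circ\eta}\lact u
    =(u\ract\xi)\ract\eta
    =(\hat f_\xi\lact u)\ract\eta
    =\hat f_\xi\lact(u\ract\eta)
    =(\hat f_\xi\hat f_\eta)\lact u.
  \end{align*}
  By Propositions~\ref{pro:bidigare} and~\ref{pro:u}, it follows that
  $f_{\xi\circ\eta}=f_\eta f_\xi$.

  If $b$ is an alley of length $l$ with source $J$, and $s\in S\setminus J$,
  then $b-b.s=\delta((J\cup\{s\};s)\circ b)$.  Hence $b$ is congruent modulo
  $\delta(A_{l+1})$ to the average of the alleys in its street.  Therefore
  $\Delta(A_l)\subseteq\Delta(\Xi)+\Delta(A_{l+1})$.  As $A_l=0$ for
  $l>\Size{S}$, we obtain $A_0=\Delta(\Xi)$.  So the map is surjective, and in
  particular it sends $1$ to~$1$.

  The shapes partition the vertices of the quiver of $A$, so they are
  orthogonal idempotents with sum $1$.  An alley of positive length joins
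  subsets of different sizes, so $\lambda\circ\Xi\circ\lambda=\Q\lambda$.
  Hence the images $f_\lambda=e_\lambda$ are orthogonal idempotents with sum
  $1$, and $e_\lambda\Sigma(W)e_\lambda=\Q e_\lambda$.  They are nonzero and
  distinct, because the $e_L$ form a basis.  Finally, an idempotent with a
  one-dimensional corner algebra is primitive.
\end{proof}

\section{The Algebra of Streets is a Path Algebra.} \label{sec:path}

We close with a further consequence of Proposition~\ref{pro:streets}(i), which
confirms \cite[Conjecture~6.14]{Pfeiffer}.  Cibils and
Marcos~\cite{CibilsMarcos} prove a statement of this kind for group actions
which fix every vertex of a quiver.  Since $W$ moves the flats, we use three
general facts about finite-dimensional $\Q$-algebras instead.  The path
algebra of a finite acyclic quiver is hereditary.  A hereditary algebra which
is a product of copies of $\Q$ modulo its radical is a path algebra (for both
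facts see \cite[Section~III.1]{ARS}).  The skew group algebra of a finite
group over a hereditary algebra is hereditary
\cite[Section~1]{ReitenRiedtmann}.

\begin{Corollary}
  The algebra $\Xi$ is the invariant algebra $R^W$, and it is isomorphic to a
  path algebra.
\end{Corollary}

\begin{proof}
  The embedding of $R$ in $P$ commutes with $W$, and $A=P^W$.  Hence
  $\Xi=R^W$.  The skew group algebra $B=R\rtimes W$ is hereditary, and
  $R^W\cong\varepsilon B\varepsilon$ for $\varepsilon=\Size{W}^{-1}\sum_{w\in
    W}w$.  Let $N$ be a right ideal of $\varepsilon B\varepsilon$.  Then the
  right ideal $NB$ of $B$ is projective.  It is a quotient of some
  $(\varepsilon B)^k$, and hence a direct summand of it.  So $N=NB\varepsilon$
  is a direct summand of $(\varepsilon B\varepsilon)^k$.  This shows that
  $\Xi$ is hereditary.  The streets of positive length span a nilpotent ideal
  with quotient $\Q^\Lambda$, so $\Xi$ is a path algebra.
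\end{proof}

\begin{thebibliography}{99}

\bibitem{AbramenkoBrown}
P.~Abramenko and K.~S. Brown, \emph{Buildings: theory and applications},
Graduate Texts in Mathematics, vol.~248, Springer, 2008.

\bibitem{AguiarMahajan}
M.~Aguiar and S.~Mahajan, \emph{Topics in hyperplane arrangements},
Mathematical Surveys and Monographs, vol.~226, Amer. Math. Soc., 2017.

\bibitem{ARS}
M.~Auslander, I.~Reiten, and S.~O. Smal{\o}, \emph{Representation theory of
Artin algebras}, Cambridge University Press, 1995.

\bibitem{BBHT}
F.~Bergeron, N.~Bergeron, R.~B. Howlett, and D.~E. Taylor, \emph{A
decomposition of the descent algebra of a finite Coxeter group}, J. Algebraic
Combin. \textbf{1} (1992), 23--44.

\bibitem{Bidigare}
T.~P. Bidigare, \emph{Hyperplane arrangement face algebras and their
associated Markov chains}, Ph.D. thesis, University of Michigan, 1997.

\bibitem{Bishop}
M.~Bishop, \emph{On the quiver presentation of the descent algebra of the
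hyperoctahedral group}, arXiv:1307.3338.

\bibitem{BishopPfeiffer}
M.~Bishop and G.~Pfeiffer, \emph{On the quiver presentation of the descent
algebra of the symmetric group}, arXiv:1206.0327.

\bibitem{Brown}
K.~S. Brown, \emph{Semigroups, rings, and Markov chains}, J. Theoret. Probab.
\textbf{13} (2000), 871--938.

\bibitem{BrownDiaconis}
K.~S. Brown and P.~Diaconis, \emph{Random walks and hyperplane arrangements},
Ann. Probab. \textbf{26} (1998), 1813--1854.

\bibitem{CibilsMarcos}
C.~Cibils and E.~N. Marcos, \emph{Invariants of a free linear category and
representation type}, arXiv:1507.02842.

\bibitem{Humphreys}
J.~E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge
University Press, 1990.

\bibitem{Pfeiffer}
G.~Pfeiffer, \emph{A quiver presentation for Solomon's descent algebra}, Adv.
Math. \textbf{220} (2009), 1428--1465; arXiv:0709.3914.

\bibitem{ReitenRiedtmann}
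I.~Reiten and C.~Riedtmann, \emph{Skew group algebras in the representation
theory of Artin algebras}, J. Algebra \textbf{92} (1985), 224--282.

\bibitem{SaliolaQuiver}
F.~V. Saliola, \emph{On the quiver of the descent algebra}, J. Algebra
\textbf{320} (2008), 3866--3894; arXiv:0708.4213.

\bibitem{SaliolaFace}
F.~V. Saliola, \emph{The face semigroup algebra of a hyperplane arrangement},
Canad. J. Math. \textbf{61} (2009), 904--929; arXiv:math/0511717.

\bibitem{Solomon}
L.~Solomon, \emph{A Mackey formula in the group ring of a Coxeter group}, J.
Algebra \textbf{41} (1976), 255--268.

\end{thebibliography}

\end{document}
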